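\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\bh}{\mathbf h}
\newcommand{\bq}{\mathbf q}
\newcommand{\by}{\mathbf y}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Mahler's problem with polynomial denominators:\\ a phase transition in Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be the middle third Cantor set, or any other missing digit set, and let $\gamma=\dim K$. For all sufficiently large $k$ and every $\tau\ge 1+1/k$, we show that the points of $K$ which are $\tau$-well approximable by fractions $p/m^k$ form a set of Hausdorff dimension $\max\{(1+1/k)/\tau+\gamma-1,\ \gamma/\tau\}$. This is the analogue for $k$-th power denominators of the Bugeaud--Durand conjecture, in the whole range of exponents. For every integer polynomial $P$ of large degree we obtain the first phase of this formula, and Khintchine's theorem on $K$, for the denominators $P(m)$.
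\end{abstract}

\section{Introduction}

\subsection{A conjecture of Bugeaud and Durand}

Fix an integer $b\ge3$ and a proper subset $D$ of $\{0,\dots,b-1\}$ with $\#D\ge2$. Let $K$ consist of the numbers $\sum_{j\ge1}d_jb^{-j}$ with all $d_j\in D$, and let $\mu$ be the law of this sum when the digits are independent and uniform on $D$. The Hausdorff dimension of $K$ is $\gamma:=\log\#D/\log b$. The choice $b=3$, $D=\{0,2\}$ gives the middle third Cantor set.

For $\cA\subset\N$ and a positive function $\psi$, put
\[
W_\cA(\psi):=\{x\in[0,1]: |x-p/q|<\psi(q)\ \text{ for infinitely many }(p,q)\in\Z\times\cA\},
\]
and write $W_\cA(\tau)$ when $\psi(q)=q^{-\tau}$. Mahler \cite{Mah} asked how well the points of Cantor's set can be approximated by rationals. Levesley, Salp and Velani \cite{LSV} gave a complete answer for $\cA=\{3^n\}$, where $\dim(W_\cA(\tau)\cap K)=\gamma/\tau$, and raised the problem of finding the dimension when $\cA=\N$. The expected answer is as follows.

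\medskip
\noindent{\bf Conjecture (Bugeaud and Durand \cite{BD}).} {\em For the middle third Cantor set and $\tau\ge2$,}
\[
\dim(W_\N(\tau)\cap K)=\max\Big\{\dim W_\N(\tau)+\gamma-1,\ \frac\gamma\tau\Big\}.
\]

The first term is what one would get if the rationals were placed independently of $K$. The second comes from a thin family of denominators adapted to the base. The conjecture asserts that one mechanism takes over from the other with nothing in between.

The formula is known for $\tau$ close to $2$, by work of He and Liao \cite{HL}; see \cite{Yu,CVY} for earlier results in larger bases. The proof in \cite{HL} rests on the effective equidistribution theorem with which B\'enard, He and Zhang \cite{BHZ} established Khintchine's theorem for $\mu$. These arguments do not reach the transition.

We prove the corresponding formula for all exponents when $\cA=\{m^k:m\in\N\}$ and $k$ is large. Here $\dim W_\cA(\tau)=(1+1/k)/\tau$, by Borosh and Fraenkel \cite{BF}. Writing $\|\cdot\|$ for the distance to $\Z$, our result states that for every $\lambda\ge1$
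\begin{equation}\label{main}
\dim\big\{x\in K:\|m^kx\|<m^{-\lambda}\text{ for infinitely many }m\big\}
=\max\Big\{\gamma-\frac{\lambda-1}{k+\lambda},\ \frac{k\gamma}{k+\lambda}\Big\}.
\end{equation}
The transition is at $\lambda=1/(1-\gamma)$, which is $2.709\ldots$ for the middle third Cantor set.

\medskip
\noindent{\em Remarks.}
\begin{enumerate}
\item[(i)] As far as we know, \eqref{main} is the first instance on the line in which the phase transition predicted in \cite{BD} is established with a formula valid for every exponent. We do not prove the conjecture itself, which is the case $k=1$; see \S\ref{conc}.
\item[(ii)] Polynomial denominators on missing digit sets were considered by Wyatt \cite{Wy}, who obtained a Khintchine-type convergence theorem when one digit is missing and the base is large. We treat convergence, divergence and dimension for every $K$, and require instead that the degree be large.
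\item[(iii)] For $\cA=\{2^n\}$, the zero--one law on the middle third Cantor set was recently proved by Chow and Yu \cite{CY}.
\end{enumerate}

\section{The set $W_P(\psi)$ and our approach}

Let $P\in\Z[X]$ have degree $k$ and positive leading coefficient, and put $q_m:=P(m)$. After ignoring finitely many $m$, the sequence $q_m$ is positive and increasing. We write $W_P$ for $W_\cA$ when $\cA=\{q_m\}$.

\subsection{The general metric theory for $W_P(\psi)\cap K$}

Define
\[
s(\tau):=\max\Big\{\frac{1+1/k}{\tau}+\gamma-1,\ \frac\gamma\tau\Big\},\qquad \tau_*:=1+\frac1{k(1-\gamma)}.
\]
The first term attains the maximum exactly when $\tau\le\tau_*$.

\begin{theorem}\label{t1}
There is $k_0$, depending only on $K$, such that the following hold whenever $k\ge k_0$ and $\tau\ge1+1/k$.
\begin{enumerate}
\item[(i)] $\dim(W_P(\tau)\cap K)\le s(\tau)$.
\item[(ii)] If $\tau\le\tau_*$, then equality holds.
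\item[(iii)] If $P=X^k$, then equality holds for every $\tau$.
\end{enumerate}
In cases (ii) and (iii), $W_P(\tau)\cap K$ is not a countable union of sets of dimension less than $s(\tau)$.
\end{theorem}

Part (iii) with $\tau=1+\lambda/k$ is \eqref{main}. For the measure $\mu$ there is an exact criterion.

\begin{theorem}\label{t2}
Let $k\ge k_0$ and let $\psi$ be non-increasing. Then
\[
\mu(W_P(\psi))=\begin{cases}0&\text{if }\ \sum_m q_m\psi(q_m)<\infty,\\[1ex] 1&\text{if }\ \sum_m q_m\psi(q_m)=\infty.\end{cases}
\]
\end{theorem}

\subsection{Outline of the proof}

The measure of $\{x:\|qx\|<1/H\}$ is controlled by the Fourier coefficients $\hat\mu(hq)$ with $|h|\le H$. Such a coefficient is small unless $hq$ has few non-zero digits. Counting integers with few digits goes back to Erd\H os and Kahane, and it is combined with the divisor bound in \cite{Yu,CVY}. That alone is insufficient here, because integers with few digits far outnumber the products $hq_m$.

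Our main tool is an inverse theorem, Lemma \ref{inv}. It says that if too many multiples of $q$ have few digits, then $q$ is a combination of a {\em bounded} number of powers of $b$, with rational coefficients of small height. The determinant method shows that few values of $P$ have this form. Applying these two facts at every scale shows that the exceptional denominators together contribute no more than the term $\gamma/\tau$. The lower bounds use the same inverse theorem for pairs of denominators.

\section{Sets of exact order in $K$}

Let $E_P(\tau)$ be the set of $x$ for which $\sup\{\sigma:x\in W_P(\sigma)\}=\tau$.

\begin{corollary}
In cases (ii) and (iii) of Theorem \ref{t1}, $\ \dim(E_P(\tau)\cap K)=s(\tau)$.
\end{corollary}

\begin{proof}
The function $s$ is continuous and strictly decreasing. The upper bound follows from (i) and continuity. The set $E_P(\tau)$ contains $W_P(\tau)\setminus\bigcup_nW_P(\tau+1/n)$, and each $W_P(\tau+1/n)\cap K$ has dimension less than $s(\tau)$. Now use the last assertion of the theorem.
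\end{proof}

\section{Preliminaries}

Implied constants may depend on $K$, $P$, $\tau$ and an arbitrarily small $\eps>0$. The constants $c_0,c_1,\dots$ are positive and depend on $K$ only; in particular they do not depend on $k$. We write $e(y)=e^{2\pi iy}$, and $|\bh|$ for the maximum norm of a vector. The integers $M$ and $M_1$ are always large.

\subsection{Digits and Fourier coefficients}

A {\em cylinder} $I$ of level $n$ is the set of points of $K$ with prescribed first $n$ digits. Put $|I|:=b^{-n}$, so that $\mu(I)=|I|^\gamma$, and let $\mu_I$ be the normalised restriction of $\mu$ to $I$. Any interval of length $\rho$ has $\mu$-measure $\ll\rho^\gamma$.

For $N\in\Z$, let $w(N)$ be the least number of terms $\pm b^j$ with sum $N$, where $j\ge0$ and repetitions are allowed. Thus $w(N\pm N')\le w(N)+w(N')$. The number of multisets of at most $t$ elements drawn from $L$ symbols is
\begin{equation}\label{multi}
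\binom{L+\lfloor t\rfloor}{\lfloor t\rfloor}\le e^t(1+L/t)^t .
\end{equation}
An integer $N$ with $|N|\le b^n$ is determined by its class modulo $b^{n+1}$, and so by its terms with $j\le n$. Hence, for $A\ge1$ and $0<\theta\le1$,
\begin{equation}\label{sparse}
\#\{|N|\le M^A:\ w(N)\le\theta\log M\}\le M^{\theta\log(10A/\theta)}.
\end{equation}

Fix a positive difference $\Delta$ of two elements of $D$. For $0\le n\le\infty$, an {\em $n$-coupled pair} consists of random points $x,x'$, each of law $\mu$, which share their first $n$ digits and have independent digits afterwards. When $n=\infty$ this means $x=x'$.

\begin{lemma}\label{four}
There is $c_0$ such that, with $\omega(\xi):=\exp(-c_0w(\Delta\xi))$, the following hold for $\xi,\xi'\in\Z$.
\begin{enumerate}
\item[(i)] Every $n$-coupled pair satisfies $|\mathbb E\,e(\xi x+\xi'x')|\le\omega(\xi+\xi')$. In particular $|\hat\mu(\xi)|\le\omega(\xi)$.
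\item[(ii)] If $I$ has level $n$ and $N_n=\lfloor\Delta\xi/b^n+1/2\rfloor$, then $|\hat\mu_I(\xi)|\ll\exp(-c_0w(N_n))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $G(y):=|\sum_{d\in D}e(dy)|/\#D$ satisfies $G(y)\le\exp(-c\|\Delta y\|^2)$ for some $c>0$. Therefore both $G(y+y')$ and $G(y)G(y')$ are at most $\exp(-\frac c2\|\Delta(y+y')\|^2)$. By independence of the digits, the expectation in (i) has modulus at most $\exp(-\frac c2\sum_{j\ge1}\|\Delta(\xi+\xi')/b^j\|^2)$, and $|\hat\mu_I(\xi)|\le\exp(-c\sum_{j>n}\|\Delta\xi/b^j\|^2)$.

For $N\in\Z$ put $N_j=\lfloor N/b^j+1/2\rfloor$ and $e_j=N_j-bN_{j+1}$. Then $N_n=\sum_{j\ge n}e_jb^{j-n}$ and $|e_j|\le\|N/b^j\|+b\|N/b^{j+1}\|$. So
\[
w(N_n)\le\sum_{j\ge n}e_j^2\le2(1+b^2)\sum_{j\ge n}\|N/b^j\|^2 .
\]
The term $j=n$ is bounded, and it vanishes if $n=0$. Both claims follow.
\end{proof}

Put $\Phi_{q,I}(H):=\sup_y\mu_I\{x:\|qx-y\|\le1/H\}$ and $\Phi_q:=\Phi_{q,K}$.

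\begin{lemma}\label{conce}
Let $1\le T\le H$ and $|I|\ge1/q$. Then
\[
\frac TH\,\Phi_{q,I}(T)\ll\Phi_{q,I}(H)\ll\Big(\frac TH\Big)^{\gamma}\Phi_{q,I}(T),
\qquad
\Phi_{q,I}(H)\ll\frac1H\sum_{|h|\le H}|\hat\mu_I(hq)| .
\]
In particular $\Phi_{q,I}(H)\ll H^{-\gamma}$.
\end{lemma}

\begin{proof}
The first inequality follows by covering an arc with shorter ones, and the last by majorising an arc with a Fej\'er kernel. For the second, divide $I$ into cylinders $J$ with $1/(bqT)<|J|\le1/(qT)$. If $J$ meets $A=\{\|qx-y\|\le1/H\}$, then $J\subset\{\|qx-y\|\le2/T\}$. Also $J$ meets only $O(1)$ of the intervals making up $A$, so $\mu(J\cap A)\ll(qH)^{-\gamma}\ll(T/H)^\gamma\mu(J)$. Now sum over $J$.
\end{proof}

The indicator of an arc lies between two trigonometric polynomials of degree at most $N$ whose Fourier coefficients differ from its own by at most $1/N$. These are Selberg's polynomials \cite[Chapter 1]{Mon}. Together with Lemma \ref{four} they give, for $N\ge H\ge2$,
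\begin{equation}\label{sel1}
\mu\{\|qx\|<1/H\}=\frac2H+O\Big(\frac1N+\frac1H\sum_{0<|h|\le N}\omega(hq)\Big),
\end{equation}
and, for any $n$-coupled pair and $N_i\ge H_i\ge2$,
\begin{equation}\label{sel2}
\mathbb P\Big(\|qx\|<\frac1{H_1},\ \|q'x'\|<\frac1{H_2}\Big)\le\prod_{i=1,2}\Big(\frac2{H_i}+\frac1{N_i}\Big)\sum_{|h|\le N_1}\sum_{|h'|\le N_2}\omega(hq+h'q').
\end{equation}

\subsection{Values of $P$}

We say that $\by\in\Q^s$ has {\em height at most $U$} if $\by=(u_1,\dots,u_s)/u_0$ with integers $|u_i|\le U$. We need the following form of the determinant method; see \cite[Theorem 1]{Br} and also \cite[\S2]{ELV}.

\medskip
\noindent{\bf Theorem (Broberg).} {\em Let $Y\subset\mathbb P^n$ be a geometrically irreducible variety over $\Q$, of dimension $f\ge1$ and degree $d$. Its rational points of height at most $T$ lie on $O_{n,d,\eps}(T^{(f+1)d^{-1/f}+\eps})$ hypersurfaces of degree $O_{n,d,\eps}(1)$, none of which contains $Y$.}
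\medskip

The conclusion also holds for an irreducible variety over $\overline\Q$ which is not defined over $\Q$. Indeed, its rational points lie on a distinct conjugate, and hence on one hypersurface of degree at most $d$ not containing $Y$. We iterate the theorem in a situation where every relevant subvariety has large degree, a strategy used by Ellenberg, Lawrence and Venkatesh \cite{ELV}.

\begin{lemma}\label{det}
Let $s\ge1$. Uniformly in $\boldsymbol\theta\in\Z^s$ and $U\ge1$, the number of $m\le M$ such that $P(m)=\boldsymbol\theta\cdot\by$ for some $\by\in\Q^s$ of height at most $U$ is $\ll_s M^\eps U^{(s+2)^2k^{-1/s}}$.
\end{lemma}

\begin{proof}
If $U\le M^{\eps/(s+1)}$, simply count the vectors $\by$. Otherwise $R:=\lceil\log M/\log U\rceil$ is bounded in terms of $s$ and $\eps$. Embed $\mathbb A^{s+1}$ in projective space, using as coordinates $m$ and all monomials in $\by$ of degree at most $R$. Our solutions become points of height at most $U^{2R}$ on the closure of $\{P(m)=\boldsymbol\theta\cdot\by\}$. This closure has dimension $s$ and bounded degree.

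Let $Y$ be an irreducible subvariety of $\{P(m)=\boldsymbol\theta\cdot\by\}$ of dimension $f$, on which $m$ is not constant. We claim that the closure of $Y$ has degree at least $kR^f$. Relabel so that $m,y_2,\dots,y_f$ are algebraically independent on $Y$. The functions
\[
m^a\,(\boldsymbol\theta\cdot\by)^{i_1}y_2^{i_2}\cdots y_f^{i_f}\qquad\big(0\le a<k,\quad i_1+\dots+i_f\le R(n-k)\big)
\]
are linearly independent on $Y$, because the polynomials $m^aP(m)^{i_1}$ have distinct degrees. They have degree at most $n$ in the coordinates of the embedding. So the Hilbert function at $n$ is at least $(1+o(1))k(Rn)^f/f!$, which proves the claim.

By Broberg's theorem and B\'ezout's theorem, the solutions on $Y$ lie on $\ll U^{2(f+1)k^{-1/s}+\eps'}$ irreducible varieties of dimension $f-1$ and bounded degree, for any fixed $\eps'>0$. We repeat this step on each variety until $m$ is constant on it. Since $\sum_{f\le s}2(f+1)<(s+2)^2$, the lemma follows.
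\end{proof}

Put $v(m,m'):=\max(q_m,q_{m'})/\gcd(q_m,q_{m'})$. Call $m,m'\le2M$ {\em close} if $v(m,m')\le M^{1/8}$.

\begin{lemma}\label{close}
Let $k\ge2$. The sum of $1/v(m,m')$ over close pairs is $O(M)$. Moreover, $(M,2M]$ contains a set of $\gg M/\log M$ integers in which no two distinct elements are close.
\end{lemma}

\begin{proof}
Suppose first that $P$ has two distinct roots. For $0<u<v$, the curve $vP(X)=uP(Y)$ contains no line. Indeed, a line would give an affine map which permutes the roots of $P$ and whose slope has modulus different from $1$. By Bombieri and Pila \cite{BP}, an irreducible plane curve of degree $d$ has $O_{d,\eps}(M^{1/d+\eps})$ integer points in $[0,2M]^2$. Hence there are only $O(M^{3/4+\eps})$ close pairs with $m\ne m'$, and both claims follow.

Otherwise $P$ is a multiple of $(aX+a')^k$, with $a>0$ and $a,a'$ coprime. Then $v(m,m')$ is a $k$-th power $u^k$, and each $u$ arises from $O(M)$ pairs. This gives the first claim. For the second, take those $m$ for which $am+a'$ is prime.
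\end{proof}

\subsection{An inverse theorem}

An integer $Z$ is {\em $(r,U)$-structured} if
\[
Z=y_1b^{j_1}+\dots+y_rb^{j_r},
\]
where $\by\in\Q^r$ has height at most $U$ and the $j_i$ are integers with $1\le b^{j_i}\le U(|Z|+1)$. Zero is structured. If $Z$ is $(r,U)$-structured and $vZ/h$ is an integer, where $0<|v|,|h|\le V$, then $vZ/h$ is $(r,UV)$-structured.

\begin{lemma}\label{inv}
There are constants $C$ and $c_1$, depending only on $K$, with the following property. Let $0<\alpha\le1/2$, $r=\lceil C\log(1/\alpha)\rceil$ and $H\ge H_0(\alpha,K)$. For $d\in\{1,2\}$ and $\bq\in\N^d$, put
\[
\mathcal N(t):=\#\{\bh\in\Z^d:\ |\bh|\le H,\ w(\Delta\,\bh\cdot\bq)\le t\}.
\]
\begin{enumerate}
\item[(i)] If $\bh\cdot\bq$ is $(r,H^{7r})$-structured for no $\bh$ with $0<|\bh|\le2H$, then $\mathcal N(t)\le H^\alpha e^{c_0t/4}$ for all $t\ge0$. Consequently, for $t_0\ge0$,
\begin{equation}\label{tail}
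\sum_{|\bh|\le H,\ w(\Delta\bh\cdot\bq)\ge t_0}\omega(\bh\cdot\bq)\ll H^\alpha e^{-c_0t_0/2}.
\end{equation}
\item[(ii)] If $\bh\cdot\bq\ne0$ whenever $0<|\bh|\le2H$, then $\mathcal N(c_1\log H)\le H^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), suppose that $N:=\mathcal N(t)>H^\alpha e^{c_0t/4}$. Then $t\le(4/c_0)\log N\ll\log H$. For each of the $N$ vectors $\bh$ counted, fix a representation of $\Delta\,\bh\cdot\bq$ by at most $t$ terms $\pm b^i$. Let $\ell$ be the least integer with $b^\ell\ge8H^2$.

\smallskip
\noindent{\em Step 1: light windows.} For $j\in\{0,\ell,2\ell,\dots\}$, the {\em $j$-th window} of $\bh$ is the multiset of its terms with $j-8\ell\le i<j$. Put $t_1=c\log N/\log(1/\alpha)$. We have $\ell\le(3/\alpha)\log N$. So, if $c$ is a small absolute constant, \eqref{multi} shows that for each $j$ there are at most $N^{1/3}$ possible windows with at most $t_1$ terms.

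Call $j$ {\em light} if at least $3N/4$ of the vectors have at most $t_1$ terms in their $j$-th window, and {\em heavy} otherwise. Each term belongs to at most eight windows. Hence there are at most $32t/t_1$ heavy indices, and this is at most $r$ for a suitable $C$. We may assume that $r\ge2$. The index $0$ is light, and so are all large indices.

\smallskip
\noindent{\em Step 2: a common direction.} Put
\[
\Lambda_j:=\{\bh\in\Z^d:\ 0<|\bh|\le2H,\ \|\Delta\,\bh\cdot\bq/b^j\|\le b^{-7\ell}\}.
\]
If $j$ and $j'$ are light, then at least $N/2>N^{2/3}$ vectors have at most $t_1$ terms in both windows. Two of them have the same $j$-th window and the same $j'$-th window. As $2tb^{-8\ell}\le b^{-7\ell}$, their difference lies in $\Lambda_j\cap\Lambda_{j'}$. So this intersection is non-empty.

If $\Lambda_j$ spans a line for some light $j$, let $\bh^*$ be an element of that $\Lambda_j$. Otherwise $d=2$ and $\Lambda_j$ spans $\Q^2$ for every light $j$, and we take $\bh^*=(1,0)$. In both cases $\bh^*$ lies in the span of $\Lambda_j$ for every light $j$. By Cramer's rule, there is an integer $1\le v_j\le b^\ell$ such that $v_j\bh^*$ is a combination of at most two elements of $\Lambda_j$, with integer coefficients of modulus at most $b^\ell$.

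Put $Z=\Delta\,\bh^*\cdot\bq$. Then $\|v_jZ/b^j\|\le2b^{-6\ell}$. So for each light $j$ there is
\[
R_j\in(b^j/v_j)\,\Z\qquad\text{with}\qquad|Z-R_j|\le b^{j-5\ell}.
\]
We take $R_0=Z$, and $R_j=0$ whenever $b^{j-5\ell}\ge|Z|$.

\smallskip
\noindent{\em Step 3: telescoping.} For consecutive light indices $j<j'$, write $R_j-R_{j'}=z_jb^j$. Then $Z=\sum_jz_jb^j$. The rational $z_j$ has denominator at most $b^{2\ell}$, and $|z_j|\le2b^{j'-j-5\ell}$. If $j'=j+\ell$, this forces $z_j=0$.

Thus at most $r$ of the $z_j$ are non-zero. For these, $j'-j\le(r+1)\ell$ and $b^j<b^{5\ell}|Z|$. The corresponding numbers $z_j/\Delta$ form a vector of height at most $\Delta b^{3r\ell}\le H^{7r}$. Hence $\bh^*\cdot\bq$ is $(r,H^{7r})$-structured, a contradiction. This proves the bound for $\mathcal N(t)$, and \eqref{tail} follows on summing over $t$.

For (ii), suppose that $N=\mathcal N(t)>H^{1/2}$ with $t=c_1\log H$, and repeat the argument with $\alpha=1/2$. If $c_1$ is small then $t\le t_1$, so every index is light. Step 3 then gives $Z=0$, again a contradiction.
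\end{proof}

\subsection{Regular integers}

From now on $B:=3/(1-\gamma)$, $\alpha:=(\log k)^{-4}$, and $r$ is as in Lemma \ref{inv}. Since $r=O(\log\log k)$, we can choose $k_0$ so that for $k\ge k_0$
\begin{equation}\label{par}
\frac{(r+3)^2}{k^{1/(r+1)}}\le\frac{\alpha^3}4,\quad
100rB\le\frac1\alpha,\quad
\sqrt\alpha\,\log\frac{20k}{\sqrt\alpha}\le\frac1{20B},\quad
(6B+3)\alpha\le\frac{c_0\sqrt\alpha}2 .
\end{equation}
We shall also use freely that $\alpha$ and $1/k$ are small in terms of $K$. We abbreviate $(r,U)$-structured to {\em $U$-structured}.

Let $1\le U\le(2M)^{1/\alpha^2}$. In the two counts below there are $O((\log M)^r)$ choices for the exponents $j_i$. Lemma \ref{det} therefore gives
\begin{equation}\label{cnt1}
\#\{m\le2M:\ q_m\text{ is $U$-structured}\}\ll M^\eps U^{\alpha^3/4}\ll M^\alpha .
\end{equation}
Applied with $\boldsymbol\theta=(q,b^{j_1},\dots,b^{j_r})$ and height $U^2$, it gives, uniformly for $q\le q_{2M}$,
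\begin{equation}\label{cnt2}
\#\{m'\le2M:\ hq+h'q_{m'}\text{ is $U$-structured for some }|h|\le U,\ 0<|h'|\le U\}\ll M^\alpha .
\end{equation}

Call $m$ {\em regular} if it satisfies the following two conditions.
\begin{enumerate}
\item[(R1)] $q_m$ is not $m^{1/\alpha^2}$-structured.
\item[(R2)] If $q_m=vg$ with $v,g\in\N$ and $v\le m^{1/8}$, then $w(\Delta hg)>\sqrt\alpha\log m$ for $0<|h|\le m^{6B}$.
\end{enumerate}
Let $\cR(M)$ be the set of regular integers in $(M,2M]$, and put $S_M(g):=\sum_{0<|h|\le M^{6B}}\omega(hg)$.

\begin{lemma}\label{reg}
In $(M,2M]$, condition (R1) fails for $O(M^\alpha)$ integers and (R2) fails for $O(M^{1/4})$ integers. Let $m\in(M,2M]$ and $q_m=vg$ with $v,g\in\N$.
\begin{enumerate}
\item[(i)] If (R1) holds and $v\le M^{4B}$, then $g$ satisfies the hypothesis of Lemma \ref{inv}(i) for every $H\le M^{6B}$, and $S_M(g)\ll M^{6B\alpha}$.
\item[(ii)] If $m$ is regular and $v\le M^{1/8}$, then $S_M(g)\ll M^{-3\alpha}$.
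\end{enumerate}
\end{lemma}

\begin{proof}
The count for (R1) is \eqref{cnt1}. If (R2) fails, then by \eqref{sparse} with $A=2k$ and by \eqref{par}, the integer $g$ in (R2) divides one of at most $M^{1/(10B)}$ non-zero integers of modulus at most $M^{2k}$. The divisor bound leaves $O(M^{1/4})$ possibilities for $q_m$.

If the hypothesis in (i) failed, $q_m$ would be $M^{100rB}$-structured, contrary to (R1). The two bounds for $S_M(g)$ are \eqref{tail} with $t_0=0$ and $t_0=\sqrt\alpha\log M$ respectively.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}: the convergence part}

By Lemmas \ref{four}, \ref{conce} and \ref{reg}, for $1\le H\le M^B$,
\begin{equation}\label{first}
\sum_{\substack{M<m\le2M\\ \text{(R1) holds}}}\Phi_{q_m}(H)\ll\frac{M+M^{1/4+6B\alpha}}H\ll\frac MH .
\end{equation}
The remaining denominators are responsible for the second phase.

\begin{proposition}\label{p1}
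For all $H\ge1$, $\ \displaystyle\sum_{M<m\le2M}\Phi_{q_m}(H)\ll M^\eps\big(M/H+H^{-\gamma}\big)$.
\end{proposition}

\begin{proof}
The two terms on the right agree at $H_*:=M^{1/(1-\gamma)}$. By Lemma \ref{conce}, it is enough to treat $H=H_*$. By \eqref{first}, we need only consider those $m$ for which (R1) fails.

For such an $m$, let $T_m$ be the largest $T\in\{H_*,H_*/2,H_*/4,\dots\}$ such that either $T\le2H_0$ or $q_m$ is not $T^{8r}$-structured. We have $\Phi_{q_m}(T_m)\ll T_m^{\alpha-1}$. This is trivial if $T_m\le 2H_0$, and otherwise it follows from \eqref{tail} with $H=T_m$. Lemma \ref{conce} then gives
\[
\Phi_{q_m}(H_*)\ll H_*^{-\gamma}\,T_m^{\gamma+\alpha-1}.
\]
If $T_m=T<H_*$, then $q_m$ is $(2T)^{8r}$-structured. By \eqref{cnt1} there are $O(M^\eps T^\alpha)$ such $m$. The same bound holds for $T=H_*$, by Lemma \ref{reg}. The total is therefore
\[
\ll M^\eps H_*^{-\gamma}\sum_TT^{\gamma+2\alpha-1}\ll M^\eps H_*^{-\gamma}.\qedhere
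\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(i)]
Let $M$ be a power of $2$, and put $H=M^{k(\tau-1)}$ and $\delta=M^{-k\tau}$. Consider the cylinders of a fixed level with $|I|\asymp\delta$. If such a cylinder contains a point within $q_m^{-\tau}$ of some $p/q_m$, where $M<m\le2M$, then $\|q_mx\|\ll1/H$ on the whole cylinder. By Proposition \ref{p1}, the number of these cylinders is
\[
\ll\delta^{-\gamma}M^\eps(M/H+H^{-\gamma})\ll M^\eps\delta^{-s(\tau)}.
\]
As $M$ runs over all large powers of $2$ they cover $W_P(\tau)\cap K$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}, convergence]
For $M$ a power of $2$, put
\[
1/H_M=\max\{q_{2M}\psi(q_M),\ 1/(M\log^2M)\}.
\]
Monotonicity of $\psi$ gives $\sum_MM/H_M<\infty$, so $H_M\ge M$ for large $M$. By \eqref{first} and Lemmas \ref{conce} and \ref{reg},
\[
\sum_{M<m\le2M}\mu\{\|q_mx\|<q_m\psi(q_m)\}\ll M/H_M+M^{\alpha-\gamma}.
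\]
This is summable over $M$, and the Borel--Cantelli lemma applies.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}: the divergent part}

\subsection{Pairwise quasi-independence}

The following estimate is proved in \S\ref{pp2}.

\begin{proposition}\label{p2}
Let $M_1\le M\le N_2\le M^B$ and $1\le N_1\le\min(M_1^B,N_2)$. For $m\in\cR(M_1)$ and $m'\in\cR(M)$, put
\[
S(m,m'):=\sum_{|h|\le N_1}\ \sum_{0<|h'|\le N_2}\omega(hq_m+h'q_{m'}).
\]
\begin{enumerate}
\item[(i)] If $m$ and $m'$ are not close, then $S(m,m')\ll N_2M^{-c_2}$, where $0<c_2<1$.
\item[(ii)] One can declare $O(M^\alpha)$ integers $m'$ to be {\em linked} to each $m$, including all those close to $m$, so that the sum of $S(m,m')$ over unlinked pairs is $O(M_1M^{1-3\alpha})$.
\end{enumerate}
\end{proposition}

By Lemma \ref{reg}(ii), the double sum in \eqref{sel2} for $q=q_m$, $q'=q_{m'}$ equals
\begin{equation}\label{dbl}
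1+O(M_1^{-3\alpha})+S(m,m').
\end{equation}

\subsection{Proof of Theorem \ref{t2}}

For $M$ a power of $2$, put $1/H_M=\min\{q_M\psi(q_{2M}),1/M\}$. Then $\sum_MM/H_M=\infty$. The sum still diverges if we keep only the large $M$ with $H_M\le M\log^2M$, and we do so. For $m\in\cR(M)$, let $A_m=\{x\in K:\|q_mx\|<1/H_M\}$. Then $\limsup A_m\subset W_P(\psi)$.

We use Selberg polynomials of degree $M\log^3M$ for the block $\cR(M)$. By \eqref{sel1} and Lemma \ref{reg},
\[
\lambda_M:=\sum_{m\in\cR(M)}\mu(A_m)=(2+o(1))M/H_M .
\]
Let $M_1\le M$. By \eqref{sel2}, \eqref{dbl} and Proposition \ref{p2}, the sum of $\mu(A_m\cap A_{m'})$ over the pairs in $\cR(M_1)\times\cR(M)$ which are not close is at most
\[
(1+o(1))\lambda_{M_1}\lambda_M+O(M^{-3\alpha}+M^{2\alpha-c_2}).
\]
Here $o(1)\to0$ as $M_1\to\infty$, and the last term is summable over $M_1\le M$.

Now let $m\le m'$ be close, with $m'\in\cR(M)$. Write $q_m=ug$ and $q_{m'}=vg$ with $u\le v\le M^{1/8}$ coprime. Then $m$ lies in a block with $M_1\ge M^{1/2}$. If $x\in A_m\cap A_{m'}$, and $p,p'$ are the integers nearest to $q_mx$ and $q_{m'}x$, then
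\[
|pv-p'u|<v/H_{M_1}+u/H_M<1 .
\]
So $v$ divides $p'$, and $\|gx\|<1/(vH_M)$. Lemmas \ref{conce} and \ref{reg}(ii) give $\mu(A_m\cap A_{m'})\ll1/(vH_M)$. By Lemma \ref{close}, these pairs contribute $O(\lambda_M)$ in total.

Summing over all blocks up to a given point, we obtain
\[
\sum_{m,m'}\mu(A_m\cap A_{m'})\le(1+o(1))\Big(\sum_m\mu(A_m)\Big)^2,\qquad\sum_m\mu(A_m)\to\infty .
\]
The divergence Borel--Cantelli lemma \cite[Lemma 2]{LSV} now gives $\mu(\limsup A_m)=1$. \qed

\subsection{Proof of Theorem \ref{t1}(ii)}

Let $1+1/k\le\tau\le\tau_*$ and $s=s(\tau)$. Put
\[
H=q_{2M}^{\,\tau-1},\qquad\delta=\frac1{M^kH},\qquad n_0=\lfloor(k-1)\log_bM\rfloor,\qquad A_m=\{x:\|q_mx\|<1/H\}.
\]
For $M<m\le2M$, every point of $A_m$ lies within $q_m^{-\tau}$ of some $p/q_m$. We have
\begin{equation}\label{sizes}
M\le H,\qquad H^{1-\gamma}\ll M,\qquad H/M\asymp\delta^{s-\gamma}.
\end{equation}
We shall construct a measure on $\bigcup A_m$ which satisfies a Frostman condition at all scales. As in \cite{HL}, we discard a small family of cylinders instead of seeking an estimate on every one.

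\medskip
\noindent{\em Step 1: choice of denominators.} By \eqref{sparse}, there is $c_3$ such that at most $M^{1/2}$ integers $|N|\le M^2$ have $w(N)\le c_3\log M$. Put $T=M^{c_4}$, where $c_4=\min(1/4,c_0c_3)$. For fixed $1\le h\le T$, the integers $\lfloor\Delta hq_m/b^{n_0}+1/2\rfloor$ with $M<m\le2M$ are distinct and at most $M^2$. So, by Lemma \ref{four}(ii), all but $M^{3/4}$ of these $m$ satisfy $|\hat\mu_I(hq_m)|\ll1/T$ for all $1\le h\le T$ and all $I$ of level $n_0$. For these $m$, Lemma \ref{conce} gives
\begin{equation}\label{top}
\mu_I(A_m)\ll H^{-\gamma}T^{\gamma-1}\qquad\text{for every cylinder $I$ of level }n_0 .
\end{equation}
By Lemmas \ref{close} and \ref{reg}, we can choose $\mathcal P\subset\cR(M)$ with $\#\mathcal P\gg M/\log M$ such that \eqref{top} holds on $\mathcal P$ and no two distinct elements of $\mathcal P$ are close.

\medskip
\noindent{\em Step 2: second moments.} Put $F=\sum_{m\in\mathcal P}\mathbf 1_{A_m}$ and $E=2\#\mathcal P/H$. Let $F_n$ be the function equal to $\int F\,d\mu_I$ on each cylinder $I$ of level $n$. We claim that
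\begin{equation}\label{var}
\int(F_{n_0}-E)^2d\mu=o(E^2),\qquad\int F_n^2\,d\mu\ll E^2\,b^{n(\gamma-s)}\log M\quad(n>n_0).
\end{equation}
We use Selberg polynomials of degree $H\log M$. By \eqref{sel1}, $\int F\,d\mu=(1+o(1))E$. Also
\[
\int F_n^2\,d\mu=\sum_{m,m'\in\mathcal P}\pi_n(m,m'),
\]
where $\pi_n(m,m')$ is the probability that an $n$-coupled pair has $x\in A_m$ and $x'\in A_{m'}$. By \eqref{sel2}, \eqref{dbl} and Proposition \ref{p2}(ii) with $M_1=M$, the unlinked pairs contribute at most $(1+o(1))E^2$, uniformly in $n$. For every pair we have
\begin{equation}\label{triv}
\pi_n(m,m')\le\mu(A_m)\max_{I\text{ of level }n}\mu_I(A_{m'}).
\end{equation}

When $n=n_0$, \eqref{sizes}, \eqref{top} and \eqref{triv} show that the linked pairs, which include the diagonal, contribute
\[
\ll E\,M^\alpha H^{-\gamma}T^{\gamma-1}\ll E^2M^\alpha T^{\gamma-1}\log M=o(E^2).
\]
This proves the first part of \eqref{var}.

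Now let $n>n_0$ and $\rho=b^{-n}$, so that $\rho<M^{1-k}$. If $\rho\ge1/q_m$, then $\mu_I(A_m)\ll H^{-\gamma}$. Otherwise $\mu_I(A_m)\ll\min\{1,(\delta/\rho)^\gamma\}\le(\delta/\rho)^{\gamma-s}$. In both cases \eqref{sizes} gives $\mu_I(A_m)\ll(M/H)\rho^{s-\gamma}$. By \eqref{triv}, the diagonal contributes $\ll E^2\rho^{s-\gamma}\log M$.

By Proposition \ref{p2}(i), the other linked pairs contribute $\ll E^2(H/M)M^{2\alpha-c_2}$. Since $\gamma-s\le B/k$ and $k\tau-k+1\le B$, we have
\[
H/M\ll\rho^{s-\gamma}M^{(k\tau-k+1)(\gamma-s)}\le\rho^{s-\gamma}M^{B^2/k}.
\]
As $B^2/k+2\alpha<c_2$, the second part of \eqref{var} follows.

\medskip
\noindent{\em Step 3: pruning.} Fix $0<s'<s$. Call a cylinder of level $n_0$ {\em bad} if $|F_{n_0}-E|>E/2$ on it. Call a cylinder $I$ of level $n>n_0$ {\em bad} if $F_n>E|I|^{s'-\gamma}$ on it. By \eqref{var}, the integral of $F$ over the union of the bad cylinders is at most
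\[
3\int|F_{n_0}-E|\,d\mu+O\Big(E\log M\sum_{n>n_0}b^{-n(s-s')}\Big)=o(E).
\]
Let $\nu$ be the restriction of $E^{-1}F\,d\mu$ to the complement of this union. It is carried by the open set $\bigcup_{m\in\mathcal P}A_m$. For each fixed cylinder $J$ we have $\nu(J)\to\mu(J)$ as $M\to\infty$. Moreover
\begin{equation}\label{nu}
\nu(I)\le2\mu(I)\ \text{ if $I$ has level at most }n_0,\qquad\nu(I)\le|I|^{s'}\ \text{ otherwise}.
\end{equation}

\medskip
\noindent{\em Step 4: a mass distribution.} Choose $0<s_0<s_1<\dots$ tending to $s$. We define inductively finite families $\mathcal C_i$ of cylinders of a common level, with masses $\sigma(J)\le|J|^{s_i}$ for $J\in\mathcal C_i$. Start with $\mathcal C_0=\{K\}$ and $\sigma(K)=1$.

Given $\mathcal C_i$, apply Step 3 with some $s'\in(s_{i+1},s)$ and with $M$ very large. Choose $n_1>n_0$ so that, in each $J\in\mathcal C_i$, the cylinders of level $n_1$ contained in $\bigcup_{m\in\mathcal P}A_m$ have total $\nu$-measure at least $\mu(J)/2$. These cylinders form $\mathcal C_{i+1}$. Divide $\sigma(J)$ among those inside $J$ in proportion to $\nu$.

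A subcylinder $I$ of $J$ of level at most $n_1$ then has $\sigma(I)\le2\sigma(J)\nu(I)/\mu(J)$. By \eqref{nu}, this is at most $4|J|^{s_i}(|I|/|J|)^\gamma\le4|I|^{s_i}$ if the level of $I$ is at most $n_0$. Otherwise it is at most $2|I|^{s'}/\mu(J)\le|I|^{s_{i+1}}$, provided $M$ is large enough. This completes the induction.

We obtain a probability measure $\sigma$ on $W_P(\tau)\cap K$ such that, for each $i$, all small cylinders satisfy $\sigma(I)\le4|I|^{s_i}$. By the mass distribution principle, $\sigma$ vanishes on every set of dimension less than $s$. \qed

\subsection{Proof of Theorem \ref{t1}(iii)}

It remains to treat $\tau>\tau_*$, and here we argue as in \cite{LSV}. We use the following case of the Mass Transference Principle \cite[Theorem 3]{BV}. Suppose that $z_i\in K$, $\rho_i\to0$ and $\mu(\limsup B(z_i,\rho_i))=1$. Then $K\cap\limsup B(z_i,\rho_i^\tau)$ has infinite $(\gamma/\tau)$-dimensional Hausdorff measure.

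Fix $d\in D$. For each $n$, take the points $z\in K$ whose digits after place $kn$ all equal $d$. Each is a fraction with denominator $q=((b-1)b^n)^k$. A point of $K$ lies within $1/q$ of such a $z$ whenever its digits in places $kn+1,\dots,kn+k$ all equal $d$. For $\mu$-almost every point this happens for infinitely many $n$. Hence $\mathcal H^{\gamma/\tau}(W_P(\tau)\cap K)=\infty$, which gives (iii) and the final assertion of the theorem. \qed

\subsection{Proof of Proposition \ref{p2}}\label{pp2}

Write $q=q_m$, $q'=q_{m'}$ and $v=v(m,m')$. Fix $h$. If two values of $h'$ both satisfy $w(\Delta(hq+h'q'))\le t$, then their difference $h''$ satisfies $w(\Delta h''q')\le2t$. So Lemmas \ref{inv}(i) and \ref{reg}(i) give
\begin{equation}\label{inhom}
\#\{|h'|\le N_2:\ w(\Delta(hq+h'q'))\le t\}\ll N_2^\alpha e^{c_0t/2}.
\end{equation}

\noindent{\em Part (i).} Suppose first that $M^{1/8}<v\le M^{4B}$, and let $g=\gcd(q,q')$. Then $hq+h'q'=h''g$ with $|h''|\le M^{6B}$, and each $h''$ arises $O(1+N_2/v)$ times. By Lemma \ref{reg}(i),
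\[
S(m,m')\ll(1+N_2/v)M^{6B\alpha}\ll N_2M^{-1/10}.
\]
If $v>M^{4B}$, then Lemma \ref{inv}(ii) applies to $(q,q')$ with $H=N_2$. So at most $N_2^{1/2}$ terms have $w(\Delta(hq+h'q'))\le c_1\log N_2$. By \eqref{inhom}, the others contribute $\ll N_2^{1+\alpha-c_0c_1/2}$. Thus (i) holds with $c_2=\min(1/10,c_0c_1/4)$.

\medskip
\noindent{\em Part (ii).} Declare $m'$ linked to $m$ if $v\le M^{4B}$. When $M_1>M^\alpha$, also declare it linked if $hq+h'q'$ is $M^{7rB}$-structured for some $(h,h')$ with $0<|(h,h')|\le2M^B$. In the latter case $h'\ne0$, by condition (R1) for $m$ and since $m^{1/\alpha^2}>M^{100rB}$. So \eqref{cnt2} shows that each $m$ has $O(M^\alpha)$ linked integers.

Put $t_0=\sqrt\alpha\log M$. We divide the terms coming from unlinked pairs according to the value of $w(\Delta Z)$, where $Z=hq+h'q'$.

\smallskip
\noindent{\em Case (a): $w(\Delta Z)>t_0$.} If $M_1>M^\alpha$, apply \eqref{tail} to $(q,q')$ with $H=M^B$. If $M_1\le M^\alpha$, then $N_1\le M^{B\alpha}$ and we apply \eqref{inhom} for each $h$. Either way, each pair contributes $\ll M^{2B\alpha}e^{-c_0t_0/2}\ll M^{-3\alpha}$, which is acceptable.

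\smallskip
\noindent{\em Case (b): $w(\Delta Z)\le t_0$.} By \eqref{sparse} and \eqref{par}, there are at most $M^{1/(10B)}$ such $Z$. Let $L$ be the number of solutions $(m,m',h,h')$ of
\[
hq_m+h'q_{m'}=Z
\]
with $m,m'$ unlinked. It suffices to show that $L\ll M_1M^{1-1/(3B)}$ for each $Z$. Since $v>M^{4B}$, there is no solution when $Z=0$, and in general $(m,m')$ determines $(h,h')$.

Given $m$ and $h$, the integer $q_{m'}$ divides $Z-hq_m\ne0$. So $L\ll M_1N_1M^\eps$, which is enough if $M_1\le M^{1/(2B)}$. Assume that $M_1>M^{1/(2B)}$, and discard the $O(M_1M^\eps)$ solutions with $h=0$. We regard the remaining solutions as the edges of a bipartite graph between $\cR(M_1)$ and $\cR(M)$, and continue to write $L$ for their number.

We claim that two vertices $m,\tilde m\in\cR(M_1)$ with $v(m,\tilde m)>M^{4B}$ have $O(M^\eps)$ common neighbours. Put $\tilde q=q_{\tilde m}$. A common neighbour gives $hq+h'q'=Z=\tilde h\tilde q+\tilde h'q'$, with all four coefficients non-zero. Eliminating $q'$, we see that
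\[
(h\tilde h',\ -\tilde hh',\ h'-\tilde h')\quad\text{is orthogonal to}\quad(q,\tilde q,Z).
\]
Its third coordinate is non-zero, since otherwise $v(m,\tilde m)\le M^{2B}$. Any two such vectors are proportional, since otherwise their cross product would give $v(m,\tilde m)\le4M^{3B}$. Fix one of them, say $(a_1,a_2,a_3)$. Then every common neighbour satisfies
\[
\frac{a_1}{a_3}=\frac{h\tilde h'}{h'-\tilde h'},\qquad\frac{a_2}{a_3}=\frac{-\tilde hh'}{h'-\tilde h'},
\qquad\text{and hence}\qquad(a_1+a_3h)(a_2+a_3\tilde h)=a_1a_2\ne0 .
\]
The divisor bound leaves $O(M^\eps)$ values of $h$. For each of them, $q'$ divides $Z-hq\ne0$. This proves the claim.

By \eqref{cnt2}, each $m$ has $O(M^\alpha)$ partners $\tilde m$ with $v(m,\tilde m)\le M^{4B}$. We count paths of length two with middle vertex in $\cR(M)$ and apply the Cauchy--Schwarz inequality, as in the K\H{o}v\'ari--S\'os--Tur\'an theorem. This gives
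\[
L^2/M\ll M_1^2M^\eps+M^\alpha L .
\]
Hence $L\ll M_1M^{1/2+\eps}+M^{1+\alpha}\ll M_1M^{1-1/(3B)}$, as required. \qed

\section{Concluding remarks}\label{conc}

\subsection{Small degrees}

The number $k_0$ given by \eqref{par} is very large. Squares are not covered, and nor is the case $k=1$ of Bugeaud and Durand. Lemma \ref{inv} has content only when $q$ is much longer than the multipliers $h$, whereas for $k=1$ the multipliers are at least as long as $q$.

The arithmetic of $P$ matters as well as the sparseness of its values. Since $\mu$ is invariant under multiplication by $b$ modulo one, $\Phi_{b^jm}=\Phi_m$. So Proposition \ref{p1} for the sparse denominators $b^jm$, with $M<m\le2M$ and $b^j\asymp M^{k-1}$, is the same statement as Proposition \ref{p1} for $k=1$. That statement would give the upper bound in the conjecture.

\subsection{Other polynomials beyond the transition}

For general $P$ and $\tau>\tau_*$ we have proved only the upper bound $\gamma/\tau$. If the values of $P$ are unrelated to the base, we expect the first term of $s(\tau)$ to give the dimension until it reaches zero. This remains open.

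\begin{thebibliography}{99}

\bibitem{BHZ} T. B\'enard, W. He and H. Zhang: Khintchine dichotomy for self-similar measures. arXiv:2409.08061.

\bibitem{BV} V. Beresnevich and S. Velani: A Mass Transference Principle and the Duffin--Schaeffer conjecture for Hausdorff measures. {\em Ann. of Math.} 164 (2006), 971--992.

\bibitem{BP} E. Bombieri and J. Pila: The number of integral points on arcs and ovals. {\em Duke Math. J.} 59 (1989), 337--357.

\bibitem{BF} I. Borosh and A. S. Fraenkel: A generalization of Jarn\'ik's theorem on Diophantine approximations. {\em Indag. Math.} 34 (1972), 193--201.

\bibitem{Br} N. Broberg: A note on a paper by R. Heath-Brown: ``The density of rational points on curves and surfaces''. {\em J. reine angew. Math.} 571 (2004), 159--178.

\bibitem{BD} Y. Bugeaud and A. Durand: Metric Diophantine approximation on the middle-third Cantor set. {\em J. Eur. Math. Soc.} 18 (2016), 1233--1272.

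\bibitem{CVY} S. Chow, P. P. Varj\'u and H. Yu: Counting rationals and diophantine approximation in missing-digit Cantor sets. arXiv:2402.18395.

\bibitem{CY} S. Chow and H. Yu: On a conjecture of Velani. arXiv:2610.28839.

\bibitem{ELV} J. S. Ellenberg, B. Lawrence and A. Venkatesh: Sparsity of integral points on moduli spaces of varieties. arXiv:2109.01043.

\bibitem{HL} Y. He and L. Liao: Hausdorff dimension of $\tau$-approximable points on self-similar sets in $\mathbb R^d$. arXiv:2608.15686.

\bibitem{LSV} J. Levesley, C. Salp and S. L. Velani: On a problem of K. Mahler: Diophantine approximation and Cantor sets. {\em Math. Ann.} 338 (2007), 97--118.

\bibitem{Mah} K. Mahler: Some suggestions for further research. {\em Bull. Austral. Math. Soc.} 29 (1984), 101--108.

\bibitem{Mon} H. L. Montgomery: {\em Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis.} CBMS 84, Amer. Math. Soc. (1994).

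\bibitem{Wy} J. Wyatt: Metric Diophantine approximation on fractals. arXiv:2512.07204.

\bibitem{Yu} H. Yu: Rational points near self-similar sets. arXiv:2101.05910.

\end{thebibliography}
\end{document}
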